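# Equivalence of mixed and diluted Ising magnets in the critical region

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quenched mixture of Ising magnets with random spin lengths $L$ is expected to share the critical behaviour of a site-diluted magnet. The evidence so far is a truncated replica Hamiltonian and Monte Carlo data. We compare the two lattice models directly, without replicas or truncation. To each bounded length distribution we assign a diluted magnet of concentration $c_*=(\mathbb EL^2)^2/\mathbb EL^4$. For every ferromagnetic interaction and temperature, its free energy bounds that of the mixture. In three dimensions, with $z$ interacting neighbours per site, we prove that the two free energies differ by $O(z^{-9/2})$ in a window much wider than the Ginzburg region, where the singular part is of order $z^{-4}$. As $z\to\infty$, the two magnets therefore have the same equation of state, effective exponents and sample-to-sample fluctuations. No parameter is adjusted, and the disorder need not be weak.

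## 1. Introduction

Frozen imperfections can change the way a magnet orders. By the Harris criterion [1], they do so for three-dimensional uniaxial magnets. The resulting exponents are well known from field theory and from simulations of the diluted Ising model [2,3]. Measurements are made at a finite distance from the critical point and yield effective exponents, which are logarithmic slopes over finite intervals. These depend on the strength of disorder [2,4].

Disorder does not require vacancies. Dudka, Krasnytska, Ruiz-Lorenzo and Holovatch [5] considered spins of random length. Using replicas and keeping terms up to $\phi^4$, they obtained the effective Hamiltonian of the diluted model, with coupling ratio
$$r=-\frac32\Big(1-\frac{(\mathbb EL^2)^2}{\mathbb EL^4}\Big).\tag{1.1}$$
They inferred a common universality class and computed effective exponents along flows starting near the Gaussian fixed point. Simulations later supported the common class [6]. We know of no proof that the two lattice models agree in their critical region.

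Flows start near the Gaussian fixed point when the number $z$ of interacting neighbours is large. Non-classical behaviour then occupies the Ginzburg region [7]. Its width in reduced temperature is of order $z^{-2}$. The field, the magnetization and the singular free energy there are of order $z^{-3}$, $z^{-1}$ and $z^{-4}$. For the pure magnet this regime has been treated rigorously through its dynamics [8]. To compare two disordered magnets in it, one needs their free energies to better than $z^{-4}$.

We reach this accuracy. The partner of a mixture is the diluted magnet with concentration and spin length
$$c_*=\frac{(\mathbb EL^2)^2}{\mathbb EL^4}=1+\frac23r,\qquad L_*^2=\frac{\mathbb EL^4}{\mathbb EL^2},\tag{1.2}$$
at the same temperature and field. We prove an inequality between the two free energies for all interactions, nearest-neighbour ones included. We then show that for large $z$ the gap is $O(z^{-9/2})$. Equality of the asymptotic exponents at fixed $z$ is not proved here.

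The method combines Newman's use of Lee–Yang zeros [9] with the replacement of one random variable at a time, familiar from spin glasses [10]. Section 2 represents the free energy as a function of one spin length. Section 3 applies this to diluted and two-length magnets. Section 4 estimates the error term, and Section 5 draws the consequences for critical behaviour. Section 6 concludes.

## 2. Product representation for the free energy

On a finite set $\Lambda$, with couplings $J_{xy}\ge0$ and fields $h_x\geq0$, let
$$Z=\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(\beta\sum_{\{x,y\}}J_{xy}L_xL_y\sigma_x\sigma_y+\sum_xh_xL_x\sigma_x\Big),\qquad f_p=\frac{\mathbb E\ln Z}{|\Lambda|}.\tag{2.1}$$
The lengths are independent, with distribution $p$ on $[0,L_m]$. The free energy per site is $-f_p/\beta$. Rescaling $\beta$ and $h$, we set $\mathbb EL^2=1$ and write $u=\mathbb EL^4$. Angular brackets denote thermal averages.

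We use five known properties of Ising ferromagnets with non-negative fields.

* **Griffiths** [11]. Spin correlations are non-negative and increase with couplings and fields.
* **GHS** [12]. The covariance of two spins decreases with the fields.
* **Lee–Yang** [9]. In zero field, if $\phi$ is a combination of spins with non-negative coefficients, all zeros of $t\mapsto\langle e^{t\phi}\rangle$ are imaginary.
* **Tree bound** [13]. In zero field, the fourth cumulant obeys $0\le-U_4(x_1,\dots,x_4)\le2\sum_v\prod_i\langle\sigma_{x_i}\sigma_v\rangle$.
* **Ding–Song–Sun** [14]. For field configurations $h\in[0,\infty]^\Lambda$ and $g\in\mathbb R^\Lambda$, one has $\langle\sigma_v\rangle_{h+g}+\langle\sigma_v\rangle_{h-g}\le2\langle\sigma_v\rangle_h$.

Represent the fields as couplings to an extra spin $\sigma_{\mathfrak g}$. The local field at $x$ is
$$\phi=h_x\sigma_{\mathfrak g}+\beta\sum_vJ_{xv}L_v\sigma_v .$$
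Fix all lengths except $y=L_x^2$. Summing over $\sigma_x$ gives $Z(y)/Z(0)=\langle\cosh(\sqrt y\,\phi)\rangle$, where the average is taken with $x$ removed. This is an entire function of $y$ of order at most $1/2$, and by Lee–Yang its zeros are negative. Hadamard's factorization gives
$$G(y):=\ln\frac{Z(y)}{Z(0)}=\sum_j\ln(1+a_jy),\qquad a_1\ge a_2\ge\dots>0.\tag{2.2}$$
The $a_j$ do not depend on $L_x$. Expanding in $y$,
$$\sum_ja_j=\tfrac12\langle\phi^2\rangle,\qquad \sum_ja_j^2=\tfrac1{12}\big(3\langle\phi^2\rangle^2-\langle\phi^4\rangle\big).\tag{2.3}$$
Thus the derivatives of $G$ alternate in sign, and all but the first are small when $\phi$ is nearly Gaussian.

## 3. Case studies

### 3.1. The diluted magnet as a lower bound

Let $p_*$ be the distribution (1.2): $y=u$ with probability $1/u$, and $y=0$ otherwise. Let $P$ be the quadratic polynomial with $P(0)=G(0)$, $P(u)=G(u)$ and $P'(u)=G'(u)$. The interpolation remainder is
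$$G(y)-P(y)=\tfrac16G'''(\xi)\,y(y-u)^2\quad\text{for some }\xi\ge0,\qquad 0\le G'''\le2\sum_ja_j^3 .$$
The polynomial has the same mean under $p$ and $p_*$, and the remainder vanishes under $p_*$. Since $\mathbb E_p\,y(y-u)^2=\mathbb EL^6-u^2$,
$$0\le\mathbb E_pG-\mathbb E_{p_*}G\le\tfrac13(\mathbb EL^6-u^2)\Big(\sum_ja_j^2\Big)^{3/2}.\tag{3.1}$$

### 3.2. Two spin lengths as an upper bound

Gaussian quadrature [15] provides a distribution $p_2$, on at most two points $y_1,y_2\in[0,L_m^2]$, with the same first three moments of $y$ as $p$. Interpolate $G$ and $G'$ at these points by a cubic. The remainder is $G''''(\xi)(y-y_1)^2(y-y_2)^2/24\le0$, so $\mathbb E_pG\le\mathbb E_{p_2}G$. Concavity gives $\mathbb E_{p_2}G\le G(1)$.

### 3.3. Comparison of the cases

Changing the distribution at one site after another, we obtain the following.

**Theorem 1.** *For every $\Lambda$, all $J_{xy},h_x\ge0$ and every temperature,*
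$$f_{p_*}\le f_p\le f_{p_2}\le f_{\rm pure},$$
*where the pure magnet has $L\equiv1$.*

The two models studied in [5] thus enclose all others. Among mixtures with given $\mathbb EL^2$ and $\mathbb EL^4$, the diluted one has the highest free energy.

For lengths $1$ and $s$ with concentrations $c$ and $1-c$, Eq. (1.2) gives
$$c_*=\frac{[c+(1-c)s^2]^2}{c+(1-c)s^4}.$$
For example, $c=s=1/2$ corresponds to $c_*=25/34$ and $L_*^2=17/20$.

## 4. The local field in the critical region

From now on the lattice is $\mathbb Z^3$ with the maximum norm. We take $J_{xy}=J(y-x)$, where $J(x)=1/z$ for $0<|x|\le R$, $J(x)=0$ otherwise, and $z=(2R+1)^3-1$. The set $\Lambda$ is any finite subset, or a torus of side at least $z^{4/3}$. Put
$$\beta_0=\sum_{n\ge0}J^{*n}(0),\qquad\Gamma(x)=\frac1{z(1+|x|/R)} .$$
Fix $0<\varepsilon<1/4$ and consider the window
$$\beta\le\beta_0(1+\theta),\qquad0\le h_x\le\bar h:=\theta^{3/2},\qquad\text{where } z^{-2+\varepsilon}\le\theta\le z^{-1}.\tag{4.1}$$

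In this section the lengths are independent, with $L_x\le L_m$ and $\mathbb EL_x^2=1$, but need not be identically distributed. This covers every stage of the replacement in Section 3.

Throughout, $z$ is large and $\|\cdot\|_q$ is the $L^q$ norm over disorder. Positive constants $C,c_i$ depend only on $L_m$, $\varepsilon$ and $q$. A quantity is *negligible* if it is smaller than every power of $1/z$.

### 4.1. Reduction to a box

Let $B$ consist of the sites of $\Lambda$ within distance $\ell=\kappa R\theta^{-1/2}$ of $x$. The small constant $\kappa$ is fixed in Section 4.3. On $B\setminus\{x\}$ we use two states:

* $\langle\cdot\rangle_0$ has free boundary and zero field;
* $\langle\cdot\rangle_+$ has field $\bar h$ and all spins outside $B$ equal to $+1$.

With $\phi_x=\beta\sum_vJ_{xv}L_v\sigma_v$, define
$$m=\bar h+\langle\phi_x\rangle_+,\qquad Q=3\langle\phi_x^2\rangle_0^2-\langle\phi_x^4\rangle_0 .$$
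The Griffiths and GHS inequalities give
$$\langle\phi_x^2\rangle_0\le\langle\phi^2\rangle\le m^2+\mathrm{Var}_+\phi_x\le m^2+\langle\phi_x^2\rangle_0 .\tag{4.2}$$

Let $b_j$ be the coefficients (2.2) for $\phi_x$ in the state $\langle\cdot\rangle_0$. By Griffiths' inequality,
$$G(y)\ge\sum_j\ln(1+b_jy)\ge y\sum_j b_j-\tfrac12y^2\sum_j b_j^2\qquad(y\ge0).$$
Together with (2.3) and (4.2), this yields
$$\sum_j\big[a_jy-\ln(1+a_jy)\big]\le\tfrac12m^2y+\tfrac1{24}Qy^2 .$$
Take $y=1/a_1$ and use $t-\ln(1+t)\ge t^2/4$ on $[0,1]$. Then $\sum a_j^2\le2m^2a_1+Q/6$. Since $2m^2a_1\le2m^4+a_1^2/2$,
$$\sum_ja_j^2\le Y^2:=4m^4+Q/3 .\tag{4.3}$$
It remains to bound $m$ and $Q$.

### 4.2. Bounds by self-avoiding walks

Consider a site $v$ in a system with non-negative fields. Let $\psi$ be its total local field, and let $K(t)=\ln\langle e^{t\psi}\rangle'$, where the prime means that $v$ is removed. Then
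$$\langle\sigma_v\rangle=\tanh\tfrac12[K(L_v)-K(-L_v)].$$
The Ding–Song–Sun inequality gives $K'(t)+K'(-t)\le2K'(0)$. Hence
$$\langle\sigma_v\rangle\le\tanh\big(L_v\langle\psi\rangle'\big).\tag{4.4}$$

For a self-avoiding walk $\omega=(\omega_0,\dots,\omega_n)$ with steps in the support of $J$, write $|\omega|=n$ and $w(\omega)=(\beta/z)^n$. For $v\ne v'$ let
$$W(v,v')=\sum_{\omega:v\to v',\ \omega\subset B}w(\omega)\prod_{0<i<|\omega|}L_{\omega_i}^2 .$$
Let $\langle\cdot\rangle_A$ be the free zero-field state on $A\subset B\setminus\{v\}$, with $\phi_v$ restricted to $A$. Pin $\sigma_{v'}=1$ and iterate (4.4) using $\tanh t\le t$. This gives a version of Fisher's bound [16]:
$$\langle\phi_v\sigma_{v'}\rangle_A\le L_{v'}W(v,v').\tag{4.5}$$

To bound $m$ we keep the cubic term of $\tanh$, as is done for Ising models on trees [17]. For a walk $\omega\subset B$ starting at $x$, let $m_\omega$ be the mean total field at its endpoint, in the plus state with the sites of $\omega$ removed. Put $\hat w(\omega)=w(\omega)\prod_{i\ge1}L^2_{\omega_i}$ and
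$$A_n=\sum_{|\omega|=n}\hat w(\omega)m_\omega,\qquad X_n=\sum_{|\omega|=n}\hat w(\omega),$$
so that $A_0=m$. Let $X_n^\partial$ be the part of $X_n$ with $|\omega_n-x|>\ell-R$.

The $m_\omega$ are bounded by a constant, so $L\tanh(Lm_\omega)\le L^2m_\omega-c_1L^4m_\omega^3$. Applying (4.4) to each possible next site $v$ gives
$$A_n\le A_{n+1}-c_1T_n+e_n,\qquad e_n=\bar hX_n+\beta L_mX_n^\partial,$$
where
$$T_n=\sum_{|\omega|=n}\hat w(\omega)\sum_{v\in B\setminus\omega}\beta J_{\omega_nv}L_v^4m_{\omega v}^3 .$$
By Hölder's inequality, $A_{n+1}^3\le T_n(\beta L_mX_n)^2$.

Fix $N$ and let $\tilde A_n=A_n-\sum_{k=n}^{N-1}e_k$. Suppose $\tilde A_0>0$. Then all $\tilde A_n$ and $X_n$ with $n\le N$ are positive, and
$$\tilde A_n\le\tilde A_{n+1}\big(1-c_2\tilde A_{n+1}^2/X_n^2\big),\qquad\text{so}\qquad\tilde A_n^{-2}\ge\tilde A_{n+1}^{-2}+2c_2X_n^{-2}.$$
Sum over $n<N$ and use $\sum X_n^{-2}\ge N^3/(\sum X_n)^2$. We obtain
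$$m\le\big(\bar h+CN^{-3/2}\big)\Big(1+L_m^2\sum_vW(x,v)\Big)+C\sum_{n<N}X_n^\partial .\tag{4.6}$$
This also holds, trivially, if $\tilde A_0\le0$.

### 4.3. Counting the walks

Uniformly in $R$ and $n\ge1$,
$$J^{*n}(x)\le Cz^{-1}n^{-3/2}e^{-c_3|x|^2/(nR^2)}.$$
The prefactor follows from $|\hat J(k)|\le1-c_4\min(R^2|k|^2,1)$ and $\sum J^2=1/z$. The Gaussian factor follows by splitting the walk in halves and applying Hoeffding's inequality.

Let $\theta/2\le\vartheta\le z^{-1/2}$, and let $D=\sum_n(1-\vartheta)^nJ^{*n}$ be the random-walk Green function. Summing the last bound gives, with $\lambda=c_5\sqrt\vartheta/R$,
$$D(x)-\delta_{x0}\le C_0\Gamma(x)e^{-2\lambda|x|},\qquad[D]:=\sum_xe^{\lambda|x|}D(x)\le C_0/\vartheta .$$
It also gives $0\le\beta_0-D(0)\le C\sqrt\vartheta/z=o(\vartheta)$. Therefore
$$\beta_0(1-2\vartheta)\le b(\vartheta):=(1-\vartheta)D(0)\le\beta_0 .$$

Let $S(x)$ be the sum of $(b/z)^{|\omega|}$ over self-avoiding walks $0\to x$ with $|\omega|\ge1$. We claim that
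$$S\le2C_0\Gamma,\qquad[\delta+S]\le2C_0/\vartheta .\tag{4.7}$$
The proof is a bootstrap in the manner of Brydges, Fröhlich and Sokal [18].

Loop erasure [19] gives the identity
$$D(x)=\sum_{\omega:0\to x}\Big(\frac{1-\vartheta}z\Big)^{|\omega|}\prod_{k=0}^{|\omega|}D_k .$$
Here $\omega$ is self-avoiding, and $D_k$ is the weight of closed walks at $\omega_k$ that avoid $\omega_0,\dots,\omega_{k-1}$. A union bound gives $D_k\ge D(0)-\sum_{i<k}D(\omega_k-\omega_i)^2$. Since $D(0)\ge1$, each term of the identity is non-negative and at least
$$(b/z)^{|\omega|}\Big(1-\sum_{i<k}D(\omega_k-\omega_i)^2\Big).$$
Let $S_n$ be the part of $S$ with $|\omega|\le n$, and let $E_n=\delta+S_n$. Cutting $\omega$ at $i$ and $k$ yields
$$E_n\le D+\Pi_n*E_{n-1}*E_{n-1},\qquad\Pi_n=S_nD^2.\tag{4.8}$$

Assume (4.7) for $S_{n-1}$. From $S_n\le bJ*E_{n-1}$ we get $S_n\le C\Gamma$. Thus
$$\Pi_n\le C\Gamma^3e^{-4\lambda|x|},\qquad[\Pi_n]\le Cz^{-2}\ln z=o(\vartheta).$$
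We now use two elementary facts:
$$\Gamma(v)\le2\Gamma(x)\ \text{ if }|v|\ge|x|/2,\qquad\sum_{|v|\le t}\Gamma(v)\le C(1+t/R)^2.\tag{4.9}$$
The first gives $E_{n-1}*E_{n-1}\le\delta+C\Gamma/\vartheta$. Splitting the convolution at $|x-v|=|x|/2$ and using both gives $\Pi_n*\Gamma\le Cz^{-2}(\ln z)\Gamma$.

The last term of (4.8) is therefore $o(1)\Gamma$ pointwise. It is also $o(1/\vartheta)$ in the submultiplicative norm $[\cdot]$. Both estimates are uniform in $n$, so the induction closes and (4.7) follows.

We need two consequences. By monotonicity it suffices to prove them at $\beta=\beta_0(1+\theta)$.

*Walks confined to $B$.* Let $S_B=\mathbb EW$, which is the sum of $w(\omega)$ over walks in $B$ with given endpoints. Take $b=b(\theta)$ and $\eta=1-b/\beta\le3\theta$. The identity $\beta^n=b^n+\eta\sum_{k<n}b^k\beta^{n-k}$ gives
$$S_B(v,v')\le S(v'-v)+\eta S_B(v,v')+\eta\sum_{v''\in B}S(v''-v)S_B(v'',v').$$
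By (4.7) and (4.9), the finite number $K_B=\max S_B/\Gamma$ satisfies $K_B\le2C_0+(3\theta+C\kappa^2)K_B$, with $C$ independent of $\kappa$. Fixing $\kappa$ small, we get
$$S_B(v,v')\le C\Gamma(v'-v).\tag{4.10}$$

*Short walks reaching the boundary.* Take $\vartheta=\theta\ln^4z$ and $N=\lfloor1/\vartheta\rfloor$. For $n<N$ we have $\beta^n\le Cb(\vartheta)^n$. Hence (4.7) gives
$$\mathbb E\sum_{n<N}X_n^\partial\le C\vartheta^{-1}e^{-\lambda(\ell-R)}.\tag{4.11}$$
This is negligible, because $\lambda\ell=c_5\kappa\ln^2z$.

### 4.4. Averaging over disorder

High moments of $W$ can be spoiled by walks that curl up in rare regions of long spins. We remove these walks first. Call $\omega\subset B$ *sparse* if
$$\sum_{v\in\omega}\Gamma(v-v')\le\rho\quad\text{for all }v'\in B,$$
where $\rho$ is a small constant chosen below.

By (4.10) and the Cauchy–Schwarz inequality,
$$\max_{v',v''\in B}\sum_{v\in B}(\delta+S_B)(v'',v)\,\Gamma(v-v')\le Cz^{-1}\theta^{-1/2}\le Cz^{-\varepsilon/2}.$$
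Raise the sum in the definition of sparseness to the power $k$, and cut the walk at the $k$ selected sites. The total weight $w$ of non-sparse walks from a given site is then at most
$$\rho^{-k}|B|\,k!\,(Cz^{-\varepsilon/2})^k\,C/\theta .$$
Since $|B|\le z^4$ and $k$ is arbitrary, this is negligible.

Let $W_s$ be the part of $W$ due to sparse walks. It is multilinear in the centred variables $L_v^2-1$, which are bounded by $L_m^2$. By convexity, its $L^q$ norm can only increase when they are replaced by independent symmetric variables $\pm L_m^2$.

For independent signs $\epsilon_v$ and $q\ge2$, Bonami's inequality [20] states that
$$\Big\|\sum_Ic_I\prod_{v\in I}\epsilon_v\Big\|_q^2\le\sum_I(q-1)^{|I|}c_I^2 .$$
With $\zeta=(q-1)L_m^4$, it gives
$$\|W_s(v,v')\|_q^2\le\sum_{\substack{\omega:v\to v'\\ \text{sparse}}}w(\omega)\sum_{k\ge0}\zeta^k\sum_{v_1,\dots,v_k\in\omega}S_B(v,v_1)\cdots S_B(v_k,v').$$
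Here we wrote $c_I^2$ as a sum over two walks through $I$ and cut the second walk at the sites of $I$.

One of the $k+1$ links has length at least $|v'-v|/(k+1)$, so it contributes at most $C(k+1)\Gamma(v'-v)$. The other links form two chains anchored at $v$ and $v'$. Summing them from their free ends gives at most $C\rho$ per link. For small $\rho$, the sum over $k$ is thus at most
$$C\Gamma(v'-v)\sum_k(k+1)^2(C\zeta\rho)^k\le C\Gamma(v'-v).$$
Using (4.10) for the sum over $\omega$, we obtain $\|W_s(v,v')\|_q\le C\Gamma(v'-v)$.

The left sides of (4.5) and (4.6) are bounded by constants. The non-sparse and boundary terms on their right sides may therefore be capped at a constant. These terms have negligible mean, so after capping they are negligible in every $L^q$. For each fixed $q$ we conclude that
$$\|\langle\phi_v\sigma_{v'}\rangle_A\|_q\le C\Gamma(v'-v),\qquad\|m\|_q\le C\theta^{1/2}\ln^6z.\tag{4.12}$$

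The tree bound and Minkowski's inequality now give $\|Q\|_{3/2}\le C\sum_v\Gamma(v)^4\le Cz^{-3}$. Returning to (4.3),
$$\mathbb EY^3\le C\Delta,\qquad\Delta:=z^{-9/2}+z^\varepsilon\theta^3 .\tag{4.13}$$

## 5. Equation of state and critical exponents

### 5.1. Free energy and sample-to-sample fluctuations

Equations (3.1), (4.3) and (4.13) bound $f_p-f_{p_*}$ directly. They also let us compare distributions over samples.

Take field configurations $h^{(1)},\dots,h^{(k)}$ in the window (4.1), and define
$$F_i=\ln\Big\langle\exp\sum_xh^{(i)}_xL_x\sigma_x\Big\rangle_{h=0}.$$
These random variables generate the thermal cumulants of the magnetization in a given sample.

As a function of $y=L_x^2$, each $F_i$ is a constant plus the difference of two sums (2.2). By (2.3) and (4.2), their linear coefficients differ by at most $m^2/2$. Since $Y$ is bounded, (4.3) gives
$$|F_i'|\le CY,\qquad|F_i''|\le CY^2,\qquad|F_i'''|\le CY^3\qquad\text{on }[0,L_m^2].$$
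If $\Theta:\mathbb R^k\to\mathbb R$ has bounded derivatives of orders one to three, it follows that $|\partial_y^3\Theta(F)|\le C_\Theta Y^3$. The quadratic Taylor polynomial of $\Theta(F)$ in $y$ has the same mean under $p$ and $p_*$. Replacing one site at a time proves our main result.

**Theorem 2.** *Let $p$ be any bounded length distribution with $\mathbb EL^2=1$, and let $p_*$ be its diluted partner. For large $z$, uniformly in $\Lambda$ and in the window (4.1),*
$$0\le f_p-f_{p_*}\le C\Delta,\qquad\big|\mathbb E_p\Theta(F)-\mathbb E_{p_*}\Theta(F)\big|\le C_\Theta|\Lambda|\Delta .$$
*In particular, $\Delta\le2z^{-9/2}$ for $\theta=z^{-8/5}$, and $\Delta=o(z^{-4})$ for $\theta=z^{-4/3-\varepsilon}$.*

Both windows exceed the Ginzburg width $z^{-2}$ by a power of $z$. The first bound passes to the thermodynamic limit. The second tends to zero for volumes up to $o(z^{9/2})$, while the correlation volume at the Ginzburg scale is $z^4$.

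### 5.2. Effective exponents

For a uniform field let $M_p=\partial f_p/\partial h$. It is non-negative, increasing and, by GHS, concave in $h\geq0$. For $0<h'\le h\le\bar h/2$, Theorem 2 therefore gives
$$M_p(h)\le\frac{f_p(h+h')-f_p(h)}{h'}\le\Big(1+\frac{h'}h\Big)M_{p_*}(h)+\frac{C\Delta}{h'} .$$
The same holds with $p$ and $p_*$ exchanged.

Take $\theta=z^{-8/5}$, optimize over $h'$, and pass to the Ginzburg units $H=z^3h$ and $\mathcal M=zM$. With $\mathcal M$ denoting the smaller of the two magnetizations,
$$|\mathcal M_p-\mathcal M_{p_*}|\le C\Big(z^{-1/4}\sqrt{\mathcal M/H}+z^{-1/2}/H\Big).\tag{5.1}$$

So $M_p/M_{p_*}\to1$ wherever $H\mathcal M\gg z^{-1/2}$. In that range, slopes of $\ln M$ or $\ln(M/h)$ over intervals of fixed logarithmic length have a vanishing difference. These slopes are the effective exponents. If the rescaled equation of state of either magnet converges along a sequence $z\to\infty$, that of the other converges to the same function. Every exponent of this limit is then shared, including the asymptotic ones.

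### 5.3. Position of the critical region

It remains to check that $\beta_0$ is the right centre for the window. Let $\beta=\beta_0(1-\theta)$, and let $\chi=\sum_v\mathbb E\,L_0L_v\langle\sigma_0\sigma_v\rangle$ in the infinite free state. Fisher's bound (4.5) holds in any volume and $\beta\le b(\theta/2)$. Hence (4.4) and (4.7) give $\chi\le C/\theta$.

For a lower bound, let $B$ be the full box centred at $0$. Take $v\in A\subset B$, and put $\Psi_A=\sum_{v'\in A}L_{v'}\sigma_{v'}$ and $\Psi=\Psi_{A\setminus\{v\}}$. With primes denoting the free state on $A\setminus\{v\}$,
$$L_v\langle\sigma_v\Psi_A\rangle_A=L_v^2+L_v\frac{\langle\Psi\sinh L_v\phi_v\rangle'}{\langle\cosh L_v\phi_v\rangle'} .$$
By Griffiths' inequality, truncating $\sinh$ after the cubic term lowers the numerator. By (2.2), the denominator is at most $e^t$, where $t=L_v^2\langle\phi_v^2\rangle'/2$. Using $(1+t)e^{-t}\ge1-t^2/2$ and the tree bound, we get
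$$L_v\langle\sigma_v\Psi_A\rangle_A\ge L_v^2\big(1+\langle\phi_v\Psi\rangle'\big)-C\big(\langle\phi_v^2\rangle'\big)^2\langle\phi_v\Psi\rangle'-C\sum_{v'}\big(\langle\phi_v\sigma_{v'}\rangle'\big)^3\langle\sigma_{v'}\Psi\rangle' .$$

By (4.4) and (4.12), $\langle\phi_v^2\rangle'$ is $O(1/z)$ in every $L^q$, while $\langle\phi_v\Psi\rangle'$ and $\langle\sigma_{v'}\Psi\rangle'$ are $O(1/\theta)$. Also $\sum_{v'\in B}\Gamma(v'-v)^3\le Cz^{-2}\ln z$. By Hölder's inequality, the two subtracted terms have total mean at most $Cz^{-2}\theta^{-1}\ln z\le1/2$.

The primed averages do not depend on $L_v$, so
$$\mathbb E\,L_v\langle\sigma_v\Psi_A\rangle_A\ge\tfrac12+\beta\sum_{v'\in A\setminus\{v\}}J_{vv'}\,\mathbb E\,L_{v'}\langle\sigma_{v'}\Psi\rangle' .$$
Iteration gives $\chi\ge\frac12\sum_{\omega\subset B}w(\omega)$, summed over self-avoiding walks from $0$.

In the loop-erasure identity for walks in $B$, every loop factor is at most $\beta_0$. Therefore
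$$\beta_0\sum_{\omega\subset B}w(\omega)\ge\sum_n(1-\theta)^n\,\mathbb P(\text{the random walk stays in $B$ for $n$ steps})\ge c_6/\theta,$$
by Kolmogorov's maximal inequality. This proves:

**Theorem 3.** *For $\beta=\beta_0(1-\theta)$ with $z^{-2+\varepsilon}\le\theta\le z^{-1}$ and large $z$, one has $C^{-1}\le\theta\chi\le C$.*

The susceptibility of every mixture thus grows like $(\beta_0-\beta)^{-1}$ until it is within a factor $z^\varepsilon$ of its Ginzburg value $z^2$. The window of Theorem 2 continues beyond $\beta_0$ for $z^{2/3-\varepsilon}$ Ginzburg widths.

## 6. Conclusions and outlook

The correspondence between mixed and diluted magnets, proposed in [5] on grounds of symmetry, holds as a quantitative statement about the lattice models. For any interaction, the diluted magnet (1.2) is extremal among the mixtures with its effective Hamiltonian. For large $z$, all these mixtures agree with it on the Ginzburg scale, at the same temperature and field. In this regime the effective critical behaviour of a mixture is that of the diluted magnet with $c_*=1+2r/3$. Higher moments of $L$ do not even shift the temperature on this scale.

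Three questions remain open.

1. We have compared the two magnets without proving that either has a scaling limit.
2. Theorem 3 bounds the Curie point from one side only. Perturbation theory of the kind used in [7] places it within $O(z^{-2}\ln z)$ of $\beta_0$, far inside our window, but we have not proved long-range order there. None of the theorems relies on this.
3. At fixed $z$ the error $\Delta$ does not vanish as the critical point is approached. Equality of the asymptotic exponents at fixed range is therefore still supported only by field theory and simulation [5,6].
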